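\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{conj}{Conjecture}

\title[Monotone maps of Hilbert geometries]{The Karlsson--Nussbaum Conjecture for Monotone Maps of Hilbert Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Karlsson--Nussbaum conjecture for every order-preserving homogeneous map of a finite-dimensional cone: if the map has no eigenvector inside the cone, then all its normalised orbits are attracted by one proper face.
\end{abstract}

\maketitle

\section*{Introduction and statement of results}

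The interior of a convex body carries a projectively invariant distance, its Hilbert metric. Since the work of Birkhoff this metric has been the main tool of nonlinear Perron--Frobenius theory (see \cite{LN}), for the following reason. Let $C\subset\R^{n+1}$ be a closed convex cone with non-empty interior and containing no line. Call a map $F\colon\inte C\to\inte C$ \emph{monotone} if it is homogeneous of degree one and preserves the order defined by $C$. Such a map induces a nonexpansive map $f$ of the Hilbert geometry of a cross-section $\Omega$ of $\inte C$, and the eigenvectors of $F$ correspond to the fixed points of $f$.

When there is no fixed point, the orbits go to the boundary. The expected analogue of the Denjoy--Wolff theorem was formulated by A.~Karlsson and R.~Nussbaum (see \cite{K14,N}).

\begin{conj}
Let $f$ be a nonexpansive map of a Hilbert geometry $\Omega$, without fixed point. Then one convex subset of $\partial\Omega$ contains the accumulation points of all the orbits of $f$.
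\end{conj}

Two families of domains are well understood. A.~Beardon \cite{B} settled the strictly convex ones, and B.~Lins \cite{L} the polytopes, by embedding their geometry in a normed vector space. For a general domain, Karlsson \cite{K01,K14} showed that the accumulation points are all joined to one of them by segments of the boundary. The conjecture also holds when the orbits escape at linear speed (Karlsson, V.~Metz \& G.~Noskov \cite{KMN}) and when the distance between consecutive iterates tends to zero (Nussbaum \cite{N}).

The closest result to ours is due to B.~Lemmens, Lins, Nussbaum \& M.~Wortel \cite{LLNW}. They prove the conjecture for a monotone map, scaled to have spectral radius one, provided that an orbit of $F$ either stays bounded in norm or tends to infinity in norm. To our knowledge, orbits oscillating between these two behaviours have not been dealt with. The present work removes every assumption on the orbits and on the cone.

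\begin{theo}\label{main}
Let $F$ be a monotone map without eigenvector in $\inte C$. Then there is a non-zero linear form $\psi$, non-negative on $C$, such that
$$
\lim_{m\to\infty}\frac{\psi\bigl(F^m(z)\bigr)}{\Vert F^m(z)\Vert}=0\qquad\text{for every } z\in\inte C.
$$
In other words the conjecture holds for the induced map $f$, and the convex subset is the proper face $\overline\Omega\cap\ker\psi$.
\end{theo}

A face cannot be replaced by a point, as one sees with the map $(s,t,u)\mapsto(t,s,u/2)$ of the orthant.

Our key lemma resembles a construction of C.~Vernicos \cite{V}. He cuts a polytope into the cells of its barycentric subdivision, traps it between two simplices near each cell, and so reads its geometry in one standard cone of the normed space attached to the simplex. By a theorem of B.~Colbois \& P.~Verovic \cite{CV}, no other domain has such a global model. We observe that the standard cone remains available in every domain for \emph{one pair of points at a time}, with an additive error depending only on the dimension. Moreover the sum of the coordinates in that cone is still exactly additive along a chain of points. This lets us add up the information given by successive steps of an orbit, although each step is read in a different cell.

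The following corollary collects the resulting descriptions of monotone maps without eigenvector.

\begin{cor}\label{equiv}
For a monotone map $F$, with induced map $f$, the following are equivalent:
\begin{enumerate}
\item $F$ has no eigenvector in $\inte C$;
\item some orbit of $f$ is unbounded for the Hilbert metric;
\item all accumulation points of all orbits of $f$ lie on $\partial\Omega$;
\item the convex hull of these points lies on $\partial\Omega$;
\item these points lie in one supporting hyperplane of $\Omega$.
\end{enumerate}
\end{cor}

Part of our argument does not use the order. For any nonexpansive map $f$ and any $x_0\in\Omega$, let
$$
\delta(m)=\lim_{k\to\infty}d\bigl(f^k(x_0),f^{k+m}(x_0)\bigr)
$$
be the \emph{asymptotic displacement}. The theorems of \cite{N} and \cite{KMN} quoted above cover the cases where $\delta$ vanishes and where it grows linearly. We cover everything else, except for a logarithmic regime.

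\begin{theo}\label{general}
Let $f$ be a nonexpansive map of $\Omega$ without fixed point. The conjecture holds for $f$, unless
$$
\delta(m)\to\infty\qquad\text{and}\qquad\delta(m)\leq\Lambda\log m+O(1),
$$
where $\Lambda$ depends only on the dimension.
\end{theo}

\subsection*{Note}
We do not settle the conjecture for arbitrary nonexpansive maps. The case excluded from Theorem~\ref{general} is treated here only for maps coming from the order of the cone. Earlier ideas used in the proofs are credited where they occur.

\section{Hilbert geometries and their cones}

Put $N=n+1$. We write $x\leq y$ when $y-x\in C$, and $C^*$ for the cone of linear forms which are non-negative on $C$. Fix a linear form $\ell$ which is positive on $C\setminus\{0\}$, and let
$$
\Omega=\{x\in\inte C\mid \ell(x)=1\}.
$$
Every bounded convex domain of $\R^n$ is obtained in this way. For $x\in C$ and $y\in\inte C$ define
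$$
M(x/y)=\min\{t\geq0\mid x\leq ty\}=\max_{\varphi\in C^*\setminus\{0\}}\frac{\varphi(x)}{\varphi(y)}.
$$
This is a convex continuous function of $x$, and $M(x/z)\leq M(x/y)M(y/z)$ for $y,z\in\inte C$. For $x,y\in\inte C$ set
$$
d(x,y)=\log M(x/y)+\log M(y/x).
$$
This number depends only on the rays of $x$ and $y$. On $\Omega$ it is the logarithm of the usual cross-ratio, so it is twice the Hilbert distance of \cite{V}.

Taking $\varphi=\ell$ gives $M(x/y)\geq1$ for $x\in\overline\Omega$ and $y\in\Omega$. Hence, for $x,y\in\Omega$,
\begin{equation}\label{ball}
d(x,y)\leq R\quad\Longrightarrow\quad e^{-R}y\leq x\leq e^Ry.
\end{equation}
In particular closed balls are compact. They are also convex, because $M(x/y)$ is convex in $x$ and $1/M(y/x)$ is concave in $x$.

A monotone map satisfies
\begin{equation}\label{mono}
M\bigl(F(x)/F(y)\bigr)\leq M(x/y),
\end{equation}
so that $f=F/(\ell\circ F)$ is nonexpansive on $\Omega$.

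The \emph{face} of a point $\xi\in C$ is
$$
C_\xi=\{z\in C\mid z\leq t\xi\text{ for some }t>0\}.
$$
It is the intersection of $C$ with the linear span of $C_\xi$: if $z_1,z_2\in C_\xi$ and $z_1-z_2\in C$, then $z_1-z_2\leq z_1$. Two nested faces of the same dimension are therefore equal.

We shall need the following classical fact (see \cite{LN}).

\begin{lema}\label{fixed}
A nonexpansive map of $\Omega$ with a bounded orbit has a fixed point.
\end{lema}

\begin{proof}
Suppose that $d(z,f^m(z))\leq R$ for all $m$. The set of $w\in\Omega$ such that $\limsup_m d(w,f^m(z))\leq R$ contains $z$. It is compact, convex and invariant under $f$, so Brouwer's theorem applies.
\end{proof}

\section{The orbits of a monotone map approach one face}

Throughout, $f$ is a nonexpansive map of $\Omega$ without fixed point. We fix $x_0\in\Omega$ and write
$$
x_k=f^k(x_0),\qquad a(k)=d(x_0,x_k).
$$
For any other $z\in\Omega$, inequality \eqref{ball} gives $f^m(z)\leq e^{d(z,x_0)}x_m$. Hence it is enough to prove the following property of the single orbit $(x_m)$:
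\begin{equation}\label{goal}
\text{there is }\psi\in C^*\setminus\{0\}\text{ such that }\psi(x_m)\to0.\tag{$*$}
\end{equation}

The proof has four steps.
\begin{enumerate}
\item The asymptotic displacement $\delta$ is either bounded or tends to infinity.
\item If it is bounded, an accumulation point whose face has maximal dimension provides $\psi$.
\item For a suitably scaled monotone map, the standard cone shows that $\Vert F^m(x_0)\Vert$ is at least a constant times $e^{\delta(m)/N}$.
\item With the same scaling, some $\psi\in C^*\setminus\{0\}$ is bounded on the orbit of $F$. This gives \eqref{goal} when $\delta$ tends to infinity.
\end{enumerate}
The third step is the crucial one. The first two do not use monotonicity.

\subsection{The asymptotic displacement}

For $m\geq0$ the sequence $d(x_k,x_{k+m})$ does not increase with $k$, so its limit $\delta(m)$ exists and is a lower bound for it. Put $\delta(-m)=\delta(m)$. For all $i,j\in\Z$ we then have
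$$
\delta(i-j)=\lim_{k\to\infty}d(x_{k+i},x_{k+j}),
$$
and thus $\delta$ is subadditive on $\Z$.

For $x\in\inte C$ consider the centrally symmetric convex body
$$
B_x=\{w\in\R^N\mid -x\leq w\leq x\}.
$$

\begin{lema}\label{packing}
A ball of radius $R$ in $\Omega$ contains at most $(1+4e^{2R}/\varepsilon)^N$ points whose mutual distances exceed $\varepsilon$.
\end{lema}

\begin{proof}
Let $o$ be the centre and $z,z'$ two of the points. Suppose that $z-z'\in\frac\varepsilon2e^{-R}B_o$. By \eqref{ball} we get $z\leq(1+\frac\varepsilon2)z'$ and $z'\leq(1+\frac\varepsilon2)z$, whence $d(z,z')\leq\varepsilon$, which is excluded. So the translates of $\frac\varepsilon4e^{-R}B_o$ by our points are disjoint. They lie in $(e^R+\frac\varepsilon4e^{-R})B_o$, and we compare volumes.
\end{proof}

The next proof is the argument of A.~Ca{\l}ka \cite{C}, applied to $\delta$ rather than to the orbit.

\begin{lema}\label{dicho}
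Either $\delta$ is bounded, or $\delta(m)\to\infty$ as $m\to\infty$.
\end{lema}

\begin{proof}
Write $U_R=\{j\in\Z\mid\delta(j)\leq R\}$. Let $S\subset U_R$ be a finite set with $\delta(i-j)>\varepsilon$ for distinct $i,j\in S$. For large $k$, the points $x_{k+j}$, $j\in S$, have mutual distances exceeding $\varepsilon$ and lie within $R+1$ of $x_k$. Lemma~\ref{packing} therefore bounds the size of $S$. Taking $S$ maximal, we see that $U_R$ is covered by finitely many translates of $U_\varepsilon$, for every $\varepsilon>0$.

Assume that $\delta$ does not tend to infinity, so that some $U_R$ is infinite. Then a translate of $U_{1/4}$ is infinite, and hence $U_{1/2}$ contains arbitrarily large integers. Cover $U_1$ by translates $n_i+U_{1/2}$, $1\leq i\leq r$. Choose $t\in U_{1/2}$ larger than every $n_i$, and put $L=\max_i(t-n_i)$.

If $j\in U_1$, then $\delta(j-n_i)\leq\frac12$ for some $i$. So $j+t-n_i$ belongs to $U_1$ and lies in $(j,j+L]$. Starting from $j=0$, we find that every $m\geq0$ is within $L$ of an element of $U_1$. Thus $\delta(m)\leq1+L\delta(1)$.
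\end{proof}

\subsection{Bounded displacement}

We use the following form of the horoball inequality of Beardon and Karlsson \cite{B,K01}.

\begin{lema}\label{wolff}
Suppose that $k_i\to\infty$ and $x_{k_i}\to\xi\in\overline\Omega$. There is $\psi\in C^*$ with $\psi(x_0)=1$ such that, for every $m\geq0$,
$$
\psi(x_m)\,M(\xi/x_m)\leq M(\xi/x_0)\,\exp\Bigl(\limsup_{i\to\infty}\bigl(a(k_i-m)-a(k_i)\bigr)\Bigr).
$$
If $\xi\in\partial\Omega$, then $\psi(\xi)=0$.
\end{lema}

\begin{proof}
Let $\psi_i$ minimise $\varphi(x_{k_i})$ on the compact set $\{\varphi\in C^*\mid\varphi(x_0)=1\}$, so that $\psi_i(x_{k_i})=1/M(x_0/x_{k_i})$. After extraction, $\psi_i$ converges to some $\psi$. If $\xi\in\partial\Omega$, some $\varphi$ in this compact set vanishes at $\xi$, and $\psi_i(x_{k_i})\leq\varphi(x_{k_i})$ gives $\psi(\xi)=0$.

Let $k=k_i\geq m$. We have $M(x_m/x_k)\geq\psi_i(x_m)M(x_0/x_k)$ and $d(x_m,x_k)\leq a(k-m)$. Therefore
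\begin{multline*}
\psi_i(x_m)\,M(x_0/x_k)\,M(x_k/x_m)\leq e^{a(k-m)}\\
=M(x_0/x_k)\,M(x_k/x_0)\,e^{a(k-m)-a(k)}.
\end{multline*}
Divide by $M(x_0/x_k)$ and let $i$ tend to infinity.
\end{proof}

\begin{prop}\label{bounded}
If $\delta$ is bounded, then \eqref{goal} holds.
\end{prop}

\begin{proof}
Among the accumulation points of $(x_k)$ in $\overline\Omega$, choose $\xi=\lim x_{k_i}$ with $C_\xi$ of maximal dimension. If $\xi$ were in $\Omega$, then
$$
d(\xi,f^m(\xi))=\lim_i d(x_{k_i},x_{k_i+m})=\delta(m)
$$
would be bounded, and Lemma~\ref{fixed} would give a fixed point. So $\xi\in\partial\Omega$.

Take $\psi$ from Lemma~\ref{wolff}; it vanishes at $\xi$. Since
$$
a(k_i-m)-a(k_i)\leq d(x_{k_i-m},x_{k_i})\longrightarrow\delta(m),
$$
there is a constant $K>0$ with $\psi(x_m)M(\xi/x_m)\leq K$ for all $m$. This means that $\psi(x_m)\,\xi\leq Kx_m$. As $C$ is closed, every accumulation point $\eta$ satisfies
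$$
\psi(\eta)\,\xi\leq K\eta .
$$

Suppose that $\psi(\eta)>0$. Then $C_\xi\subset C_\eta$, and these faces are equal by maximality. So $\eta\leq t\xi$ for some $t$, and $\psi(\eta)\leq t\psi(\xi)=0$, a contradiction. Hence $\psi$ vanishes at every accumulation point, which proves \eqref{goal}.
\end{proof}

\subsection{Placing a pair of points in the standard cone}

Let us first look at the orthant, whose cross-section is a simplex. In the coordinates $\lambda_i=\log(x_i/y_i)$, the cells of the barycentric subdivision centred at $y$ become the images, under permutations of the coordinates, of the \emph{standard cone}
$$
\mathcal W=\{\lambda\in\R^N\mid\lambda_1\geq\dots\geq\lambda_N\}.
$$
Modulo the diagonal line, this is the standard cell-cone of \cite{V}. On the corresponding cell we have $\lambda_1=\log M(x/y)$ and $\lambda_N=-\log M(y/x)$. The sum of the $\lambda_i$ is $v(x)-v(y)$, where $v(x)=\log(x_1\cdots x_N)$.

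Our key lemma says that these three facts survive in any cone. Put $\kappa=\frac12\log N$.

\begin{lema}\label{key}
There is a function $v\colon\inte C\to\R$ with the following property. For all $x,y\in\inte C$ there is $\lambda\in\mathcal W$ such that
\begin{gather*}
\bigl|\lambda_1-\log M(x/y)\bigr|\leq\kappa,\qquad\bigl|\lambda_N+\log M(y/x)\bigr|\leq\kappa,\\
\lambda_1+\dots+\lambda_N=v(x)-v(y).
\end{gather*}
\end{lema}

We postpone the proof to the next subsection and first draw the consequence we need. The sum of the $\lambda_i$ is at most $N\lambda_1$, and also at most $(N-1)\lambda_1+\lambda_N$. This gives
\begin{align}
v(x)-v(y)&\leq N\bigl(\log M(x/y)+\kappa\bigr),\label{vol1}\\
d(x,y)&\leq N\bigl(\log M(x/y)+\kappa\bigr)+v(y)-v(x).\label{vol2}
\end{align}

From now on, $f$ is induced by a monotone map $F$. Write
$$
X_m=F^m(x_0),\qquad b(m)=\log M(x_0/X_m),\qquad c(m)=\log M(X_m/x_0).
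$$
By \eqref{mono} the sequences $b$ and $c$ are subadditive, and
$$
b(m)\geq-c(m)\geq-m\,c(1).
$$
So $b(m)/m$ has a finite limit. Replacing $F$ by $tF$, with $t>0$, does not change $f$ and subtracts $\log t$ from that limit. We may therefore assume that
\begin{equation}\label{scale}
\lim_{m\to\infty}\frac{b(m)}m=0.
\end{equation}

\begin{prop}\label{growth}
Under the normalisation \eqref{scale}, for every $m\geq1$,
$$
\delta(m)\leq N\bigl(c(m)+\kappa\bigr).
$$
\end{prop}

\begin{proof}
Apply \eqref{vol2} to $x=X_{(j+1)m}$ and $y=X_{jm}$. We have $d(x,y)\geq\delta(m)$, and $\log M(x/y)\leq c(m)$ by \eqref{mono}. Hence
$$
\delta(m)\leq N\bigl(c(m)+\kappa\bigr)+v(X_{jm})-v(X_{(j+1)m}).
$$
Average over $j=0,\dots,J-1$. The terms in $v$ telescope, and \eqref{vol1} gives
\begin{align*}
\delta(m)&\leq N\bigl(c(m)+\kappa\bigr)+\frac{v(x_0)-v(X_{Jm})}J\\
&\leq N\bigl(c(m)+\kappa\bigr)+\frac{N\bigl(b(Jm)+\kappa\bigr)}J .
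\end{align*}
The last term tends to zero as $J\to\infty$, by \eqref{scale}.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

Where \cite{V} traps the domain between two simplices, we trap $B_x$ between two ellipsoids. By F.~John's theorem \cite{J}, the ellipsoid $E_x$ of maximal volume in $B_x$ is centred at the origin and satisfies
$$
E_x\subset B_x\subset\sqrt N\,E_x .
$$
Put $v(x)=\log\vol(E_x)$. (Up to a bounded term, this is minus the logarithm of the characteristic function of Koszul and Vinberg \cite{Vi}. We shall not use this fact.)

Given $x$ and $y$, use the Euclidean structure whose unit ball is $E_y$, and let $e^{\lambda_1}\geq\dots\geq e^{\lambda_N}$ be the semi-axes of $E_x$. The flag of subspaces spanned by these ordered axes plays the part of the flag of faces which labels a barycentric cell. Comparing volumes gives $\sum_i\lambda_i=v(x)-v(y)$.

Next, $B_x\subset tB_y$ holds if and only if $x\leq ty$. Consequently
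$$
E_x\subset B_x\subset M(x/y)\,B_y\subset\sqrt N\,M(x/y)\,E_y,
$$
which gives $\lambda_1\leq\log M(x/y)+\kappa$. In the other direction,
$$
B_x\subset\sqrt N\,E_x\subset\sqrt N\,e^{\lambda_1}E_y\subset\sqrt N\,e^{\lambda_1}B_y,
$$
which gives $\log M(x/y)\leq\lambda_1+\kappa$. Finally, exchanging $x$ and $y$ replaces $\lambda_1$ by $-\lambda_N$. This proves the remaining inequality. \qed

\subsection{A linear form bounded on the orbit}

The next lemma is of a known type (compare \cite{GV,LLNW}). Its proof is Karlsson's choice of record times \cite{K01}.

\begin{lema}\label{form}
Under the normalisation \eqref{scale}, there is $\psi\in C^*$ such that $\psi(x_0)=1$ and $\psi(X_m)\leq1$ for all $m\geq 0$.
\end{lema}

\begin{proof}
For each integer $i\geq1$ the sequence $b(k)+k/i$ tends to infinity. So there is $k=k_i\geq i$ at which it is at least as large as all its earlier terms, that is,
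$$
b(k-m)-b(k)\leq m/i\qquad\text{for }0\leq m\leq k.
$$
Choose $\psi_i\in C^*$ with $\psi_i(x_0)=1$ and $\psi_i(X_k)=e^{-b(k)}$. By \eqref{mono}, for $m\leq k$,
$$
\psi_i(X_m)\leq M(X_m/X_k)\,\psi_i(X_k)\leq e^{b(k-m)-b(k)}\leq e^{m/i}.
$$
Any accumulation point $\psi$ of the sequence $(\psi_i)$ is as required.
\end{proof}

\subsection{Conclusion}

We can now prove Theorem~\ref{main}. If $\delta$ is bounded, Proposition~\ref{bounded} gives \eqref{goal}. Otherwise $\delta(m)\to\infty$ by Lemma~\ref{dicho}.

In that case, take $\psi$ from Lemma~\ref{form}, and let $K_0$ be the maximum of $M(\,\cdot\,/x_0)$ on $\overline\Omega$. Since $X_m=\ell(X_m)\,x_m$, we have $e^{c(m)}\leq K_0\,\ell(X_m)$. With Proposition~\ref{growth} this yields
$$
\psi(x_m)\leq\frac1{\ell(X_m)}\leq K_0\,e^{-c(m)}\leq K_0\sqrt N\,e^{-\delta(m)/N}\longrightarrow0 .
$$
So \eqref{goal} holds in both cases. On $C$ the form $\ell$ is comparable to the norm, and Theorem~\ref{main} follows. \qed

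\medskip

In Corollary~\ref{equiv}, the implication (1)$\Rightarrow$(5) is Theorem~\ref{main}, and (5)$\Rightarrow$(4)$\Rightarrow$(3)$\Rightarrow$(2) are immediate. Finally (2)$\Rightarrow$(1), because a fixed point makes all orbits bounded.

Two neighbouring classes of maps reduce to the monotone one.

\begin{cor}
Let $G\colon\inte C\to\inte C$ be a map.
\begin{enumerate}
\item Suppose that $G$ reverses the order, is homogeneous of degree $-1$, and has no eigenvector. Then the conclusion of Theorem~\ref{main} holds for $G$.
\item Suppose that $G$ preserves the order, satisfies $G(tx)\leq tG(x)$ for $t\geq1$, and has no fixed point. Then either all its orbits tend to infinity in norm, or there is $\psi\in C^*\setminus\{0\}$ such that
$$
\frac{\psi(G^m(z))}{1+\Vert G^m(z)\Vert}\longrightarrow0\qquad\text{for every }z\in\inte C.
$$
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $M(G(x)/G(y))\leq M(y/x)$, so $G$ induces a nonexpansive map of $\Omega$ without fixed point. By Lemma~\ref{fixed} its square has no fixed point either. Apply Theorem~\ref{main} to the monotone map $G^2$, at the points $z$ and $G(z)$.

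In the second case $(x,t)\mapsto(tG(x/t),t)$ is a monotone map of the cone $C\times\R_+$. It has no interior eigenvector, since the last coordinate forces the eigenvalue to be $1$. Theorem~\ref{main} gives a non-zero pair $(\psi,\alpha)\in C^*\times\R_+$ such that
$$
\frac{\psi(G^m(z))+\alpha}{1+\Vert G^m(z)\Vert}\longrightarrow0\qquad\text{for every }z\in\inte C.
$$
The two alternatives correspond to $\alpha>0$ and $\alpha=0$.
\end{proof}

\section{Arbitrary nonexpansive maps}

\begin{quote}
We return to a nonexpansive map $f$ without fixed point and prove Theorem~\ref{general}. The point is that $\delta$ has no rate of growth between logarithmic and linear.
\end{quote}

Put $D=N^2+1$. The first lemma adapts the familiar fact that the tropical rank of a matrix is bounded by its ordinary rank \cite{DSS}. Metric inequalities of this shape are studied by M.~J{\o}rgensen \& U.~Lang \cite{JL}.

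\begin{lema}\label{rank}
For any points $u_1,\dots,u_D,w_1,\dots,w_D$ of $\Omega$ there is a permutation $\sigma\neq\mathrm{id}$ such that
$$
\sum_{s=1}^D d(u_s,w_s)\leq\sum_{s=1}^D d(u_{\sigma(s)},w_s)+\log D!\,.
$$
\end{lema}

\begin{proof}
Choose $\varphi_s,\chi_s\in C^*\setminus\{0\}$ which realise $M(u_s/w_s)$ and $M(w_s/u_s)$ respectively, and set
$$
A_{st}=\frac{\varphi_s(u_t)\,\chi_t(w_s)}{\varphi_s(w_s)\,\chi_t(u_t)} .
$$
Then $0<A_{st}\leq e^{d(u_t,w_s)}$, with equality when $s=t$. Up to scaling its rows and columns, $A$ is the entrywise product of two matrices of rank at most $N$. So its rank is at most $N^2$, and $\det A=0$. The diagonal term of the determinant is therefore at most the sum of the absolute values of the $D!-1$ other terms. Take for $\sigma$ the permutation giving the largest of these.
\end{proof}

Let $\tau=\lim a(m)/m$, which exists by subadditivity, and put $\Lambda=9D^2\log D!$.

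\begin{prop}\label{log}
For every $m\geq1$ one has $\delta(m)\leq\tau m+\Lambda\log m+2D\,\delta(1)$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$. Since $\delta(j)\leq a(j)$, the function
$$
\Psi(j)=\delta(j)-(\tau+\varepsilon)j-\Lambda\log j\qquad(j\geq1)
$$
tends to $-\infty$, and so it attains its maximum at some integer $p$. We claim that $p<2D$. Granting this, $\Psi\leq\delta(p)\leq2D\,\delta(1)$ everywhere, and we conclude by letting $\varepsilon$ tend to zero.

Suppose that $p\geq2D$, and let $q=\lfloor p/D\rfloor$, so that $q\geq p/(2D)$. Apply Lemma~\ref{rank} to $u_s=x_{k+sq}$ and $w_s=x_{k+sq+p}$. One permutation $\sigma\neq\mathrm{id}$ occurs for infinitely many $k$. In the limit we obtain
\begin{equation}\label{perm}
D\,\delta(p)\leq\sum_{s=1}^D\delta\bigl(p(1+t_s)\bigr)+\log D!\,,\qquad t_s=\frac{(s-\sigma(s))\,q}p .
\end{equation}
Here $|t_s|<1$, each $p(1+t_s)$ is a positive integer, and $\sum_s t_s=0$. Moreover $|t_s|\geq1/(2D)$ for at least two indices $s$.

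The maximality of $\Psi(p)$ gives
$$
\delta\bigl(p(1+t_s)\bigr)\leq\delta(p)+(\tau+\varepsilon)\,p\,t_s+\Lambda\log(1+t_s).
$$
Sum over $s$ and use $\log(1+t)\leq t-t^2/4$, which is valid for $|t|<1$. The linear terms cancel, and
$$
\sum_{s=1}^D\delta\bigl(p(1+t_s)\bigr)\leq D\,\delta(p)-\frac\Lambda{8D^2}.
$$
As $\Lambda/(8D^2)>\log D!$, this contradicts \eqref{perm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose first that $\tau>0$. This is the case treated in \cite{KMN}, and we recall the short argument. The sequence $a(k)-\tau k/2$ tends to infinity. Choose times $k_i\to\infty$ at which it is at least as large as all its earlier terms, and such that $x_{k_i}$ converges to some $\xi$. Then $a(k_i-m)-a(k_i)\leq-\tau m/2$ for $m\leq k_i$. Since $M(\xi/x_m)\geq1$, Lemma~\ref{wolff} gives
$$
\psi(x_m)\leq M(\xi/x_0)\,e^{-\tau m/2},
$$
and \eqref{goal} holds.

So if \eqref{goal} fails, then $\tau=0$, and Proposition~\ref{log} gives the logarithmic bound. Furthermore $\delta(m)\to\infty$, by Proposition~\ref{bounded} and Lemma~\ref{dicho}.
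\end{proof}

The remaining case needs a lot of room in the domain.

\begin{cor}
Let $\nu(R)$ be the largest number of points with mutual distances exceeding $1$ in a ball of radius $R$ of $\Omega$, the centre being arbitrary. If $\log\nu(R)=o(R)$, then the conjecture holds for every nonexpansive map of $\Omega$.
\end{cor}

\begin{proof}
Assume that it fails for $f$. By Theorem~\ref{general} there is $q\geq1$ such that $\delta(m)>1$ for all $m\geq q$. Given $J\geq1$, take $k$ large. The points $x_{k+jq}$, $0\leq j\leq J$, have mutual distances exceeding $1$. They lie within $\Lambda\log J+K$ of $x_k$, with $K$ independent of $J$. Thus $\nu(\Lambda\log J+K)>J$ for every $J$, contrary to the assumption.
\end{proof}

The Hilbert geometry of a polytope is bi-Lipschitz equivalent to $\R^n$ (Vernicos \cite{V}, and independently A.~Bernig \cite{Be}), so its function $\nu$ grows polynomially. The last corollary therefore contains the theorem of Lins \cite{L}.

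\end{document}
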